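\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Characterisation of Meyer sets via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relatively dense set $A \subset \RR^d$ whose difference set has finite upper density is covered by finitely many translates of a cut-and-project set. We give a proof of this theorem, shorter than a page, in which the map to the internal space is defined by a single average. We then use the Brunn--Minkowski inequality to show that at most $\log_2\bigl(D^+(A-A)/D^+(A)\bigr)$ internal dimensions are needed. This bound is sharp, and it improves the one which Konieczny derived from the Freiman--Ruzsa theorem.
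\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Meyer sets are a standard mathematical model for the positions of the atoms in a quasicrystal; see \cite{BG,Moody} for background. Much of their usefulness comes from the following theorem, which recovers a lattice in a space of higher dimension from a weak assumption on differences.

\begin{theorem}\label{thm:char}
For a relatively dense set $A \subset \RR^d$, $d \geq 1$, each of the following properties implies the other three:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:A} $D^+(A-A) < \infty$;
\item\label{it:B} $A-A$ is uniformly discrete;
\item\label{it:C} $A$ is uniformly discrete, and finitely many translates of $A$ cover $A-A$;
\item\label{it:D} there are a cut-and-project set $M$ and a finite set $F$ with $A \subset M+F$.
\end{enumerate}
\end{theorem}

We write $D^+$ and $D^-$ for the upper and lower uniform density. A cut-and-project set with $e$ internal dimensions is the projection to $\RR^d$ of $\Gamma \cap (\RR^d \times \Omega)$, where $\Gamma$ is a discrete subgroup of $\RR^d \times \RR^e$ and $\Omega \subset \RR^e$ is open and bounded. We call it a model set if $\Gamma$ is a lattice which projects injectively to $\RR^d$ and densely to $\RR^e$. Full definitions are in Section \ref{sec:quasi}.

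The implications \ref{it:D} $\Rightarrow$ \ref{it:C} $\Rightarrow$ \ref{it:B} $\Rightarrow$ \ref{it:A} are routine. Meyer \cite[Ch.\ II]{Meyer} proved \ref{it:C} $\Rightarrow$ \ref{it:D}, Lagarias \cite{Lag96} proved \ref{it:B} $\Rightarrow$ \ref{it:C}, and Lev and Olevskii \cite[Lem.\ 8]{LO} simplified Lagarias's argument and weakened its hypothesis to \ref{it:A}. Machado \cite{Machado} has extended Meyer's theorem to amenable groups by the methods of approximate group theory. Konieczny \cite[Thm.\ 4.1]{Kon} proved \ref{it:A} $\Rightarrow$ \ref{it:D} by applying the Freiman--Ruzsa theorem to large finite pieces of $A$ and taking a limit of the resulting groups. Using Sanders's Bogolyubov--Ruzsa lemma, he also showed that $O\bigl((d+\log K)^7\bigr)$ internal dimensions suffice if $D^+(A-A) < K D^-(A)$ and $K \geq 2$ \cite[Thm.\ 1.3]{Kon}. He suggested that $O(d+\log K)$ should be enough, and noted that this would follow from a conjecture of polynomial Freiman--Ruzsa type.

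The shortest earlier route from \ref{it:A} to \ref{it:D} that we know of, and the closest to ours, joins \cite[Lem.\ 8]{LO} to Lagarias's treatment of Meyer's theorem in \cite[Thm.\ 3.1]{Lag99}. One first proves \ref{it:C}. One then takes an \emph{address map}, that is, an isomorphism $\varphi$ from the group generated by $A$ to $\ZZ^n$, and uses \ref{it:C} and a limiting procedure to construct a linear map $\RR^d \to \RR^n$ at bounded distance from $\varphi$ on $A$. Finally, one builds the cut-and-project set from this linear map.

Our proof needs neither \ref{it:C} nor the linear approximation. We let $p(x)$ be a point of $A$ near $x$, and take $\Gamma$ to be the graph of the map
\[
h \mapsto h^* = \text{the mean over $x$ of } \varphi\bigl(h + p(x) - p(x+h)\bigr).
\]
It takes one line to see that $\Gamma$ is a group and another to see that it is discrete. One estimate remains, namely that $a^*$ is bounded for $a \in A$. The argument, given in Section \ref{sec:proof}, uses only averages over cubes and the fact that finitely generated torsion-free abelian groups are free.

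The ingredients have precedents. The address map, and the reason why it exists, come from \cite{Lag99}; it is treated as a cocycle in \cite{AC}. For the remaining estimate we use the device of two parallel walks with loops erased, which we take from \cite[Lem.\ 8]{LO} and which goes back to \cite{Lag96,Moody}. Averaging increments to obtain a homomorphism is familiar from Sz\'ekelyhidi's proof of Hyers's stability theorem \cite{Sz}. Our observation is that the walk bounds $\varphi(a + p(x) - p(x+a))$ for all $x$ simultaneously, so that averaging over $x$ gives \ref{it:D} directly.

The quantitative statement also has a short proof, which yields the optimal bound.

\begin{theorem}\label{thm:quant}
Let $A \subset \RR^d$ be relatively dense, with $D^+(A-A) < \infty$. Then there are a finite set $F$ and a model set $M$ with $e$ internal dimensions such that $A \subset M+F$ and
\[
2^e \leq \frac{D^+(A-A)}{D^+(A)}.
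\]
In particular, if $D^+(A-A) < K D^-(A)$ then $e < \log_2 K$.
\end{theorem}

This contains \cite[Thm.\ 1.3]{Kon} and the improvement suggested there. Its proof requires two more classical facts, the Brunn--Minkowski inequality and the description of the closed subgroups of $\RR^n$. Neither is used for Theorem \ref{thm:char}.

\section{Means and volumes}\label{sec:tools}

\subsection{Basic definitions}
For subsets $X,Y$ of an abelian group we put $X \pm Y = \set{x \pm y}{x \in X,\ y \in Y}$. Every space $\RR^n$ carries the supremum norm $\norm{\cdot}$ and the Lebesgue measure $\lambda$; the space $\RR^0$ is a point of measure $1$. The open and closed balls with centre $x$ and radius $r$ are $B(x,r)$ and $\bar B(x,r)$.

\subsection{Invariant means}\label{ssec:means}
For a bounded function $f \colon \ZZ^n \to \RR^m$, let $\EE_x f(x)$ be the limit, along a fixed non-principal ultrafilter, of the averages of $f$ over the cubes $\{1,\dots,k\}^n$. This is linear in $f$, and for $g \in \ZZ^n$ and $v \in \RR^m$ we have
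\begin{equation}\label{eq:mean}
\EE_x f(x+g) = \EE_x f(x), \qquad \norm{v - \EE_x f(x)} \leq \sup_x \norm{v - f(x)}.
\end{equation}
Indeed, a shift by $g$ changes the $k$-th average by $O_{f,g}(1/k)$, and the inequality holds for each average. Any group isomorphic to $\ZZ^n$ inherits such a mean. We will average only countably many functions, so a diagonal subsequence may be used in place of the ultrafilter.

\subsection{Brunn--Minkowski}
The following inequality is needed only in Section \ref{sec:quant}. A proof can be found in \cite[Sec.\ 4]{Gardner}.

\begin{theorem}[Brunn--Minkowski]\label{thm:BM}
If $e \geq 1$ and $U,W \subset \RR^e$ are non-empty and compact, then $\lambda(U+W)^{1/e} \geq \lambda(U)^{1/e} + \lambda(W)^{1/e}$.
\end{theorem}

\section{Quasicrystals}\label{sec:quasi}

\subsection{Basic definitions}
A set $X \subset \RR^d$ is \emph{$R$-relatively dense} if $X + \bar B(0,R) = \RR^d$, and \emph{relatively dense} if this holds for some $R>0$. It is \emph{uniformly discrete} if $0$ is not an accumulation point of $X-X$, and \emph{locally finite} if its bounded subsets are finite. Its uniform densities are
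\[
D^+(X) = \limsup_{R \to \infty} \sup_{x \in \RR^d} \frac{\abs{X \cap B(x,R)}}{(2R)^d}, \quad
D^-(X) = \liminf_{R \to \infty} \inf_{x \in \RR^d} \frac{\abs{X \cap B(x,R)}}{(2R)^d}.
\]
If $D^+(X) < \infty$, then $\sup_x \abs{X \cap B(x,R)}$ is finite for all large $R$, and therefore for all $R$.

A subgroup of $\RR^n$ is discrete as soon as it has finitely many points in some neighbourhood of $0$, and it is then locally finite. A \emph{lattice} is a relatively dense discrete subgroup.

\subsection{Cut-and-project sets}
Let $e \geq 0$, and let $\pi_1,\pi_2$ be the projections of $\RR^d \times \RR^e$ onto its factors. A discrete subgroup $\Gamma \subset \RR^d \times \RR^e$ and a bounded open \emph{window} $\Omega \subset \RR^e$ determine the \emph{cut-and-project set}
\[
M = \pi_1\bigl(\Gamma \cap (\RR^d \times \Omega)\bigr),
\]
which is locally finite. This is the definition used in \cite[Sec.\ 3]{Kon}. We say that $M$ has $e$ \emph{internal dimensions}, and we call $M$ a \emph{model set} if, in addition,
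\begin{enumerate}[label=(\Roman*)]
\item\label{it:I} $\Gamma$ is a lattice;
\item\label{it:II} $\pi_1$ is injective on $\Gamma$;
\item\label{it:III} $\overline{\pi_2(\Gamma)} = \RR^e$.
\end{enumerate}
For completeness, we include the routine part of Theorem \ref{thm:char}.

\begin{lemma}\label{lem:easy}
In Theorem \ref{thm:char} we have \ref{it:D} $\Rightarrow$ \ref{it:C} $\Rightarrow$ \ref{it:B} $\Rightarrow$ \ref{it:A}.
\end{lemma}
\begin{proof}
Let $A$ be $R$-relatively dense. Under \ref{it:D}, the set $A-A-A$ is covered by finitely many translates of the cut-and-project set with window $\Omega-\Omega-\Omega$, so it is locally finite. It contains a translate of $A-A$, so $A$ is uniformly discrete. Also $A-A \subset A + \bigl((A-A-A) \cap \bar B(0,R)\bigr)$, which gives \ref{it:C}. Under \ref{it:C}, we have $A-A \subset A+F$ with $F$ finite. Hence $(A-A)-(A-A) \subset A+F+F-F$ is locally finite, which gives \ref{it:B}. Under \ref{it:B}, balls of a small fixed radius around the points of $A-A$ are disjoint, and comparing volumes gives \ref{it:A}.
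\end{proof}

By a \emph{star map} for a set $A \subset \RR^d$ we mean a homomorphism $h \mapsto h^*$ from a subgroup $L \supset A$ of $\RR^d$ to some $\RR^n$, such that the graph $\set{(h,h^*)}{h \in L}$ is discrete and the image $A^*$ is bounded. A set with a star map lies in a cut-and-project set: take the graph for $\Gamma$, and an open ball containing $A^*$ for $\Omega$.

The next proposition, a variant of the standard reduction to model sets (cf.\ \cite[Prop.\ 3.2]{Kon}), is needed only for Theorem \ref{thm:quant}. We use the fact that every closed subgroup of $\RR^n$ becomes $\RR^e \times \ZZ^l \times \{0\}^{n-e-l}$ after a linear change of coordinates \cite[Ch.\ VII, \S 1.2]{Bourbaki}.

\begin{proposition}\label{prop:model}
Let $A \subset \RR^d$ be relatively dense, with a star map defined on $L$. Then there are $e \geq 0$ and a homomorphism $\sigma \colon L \to \RR^e$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
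\item $A \subset M+F$, where $F$ is finite and $M$ is a model set with $e$ internal dimensions;
\item $W = \overline{\sigma(A)}$ is compact and $\lambda(W) > 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the closure of $L^*$ is $\RR^e \times \ZZ^l$, and write $h^* = (\sigma(h),\tau(h))$ accordingly. Put $L_0 = \ker \tau$. Since $\RR^e \times \{0\}$ is open in $\RR^e \times \ZZ^l$, the group $\sigma(L_0)$ is dense in $\RR^e$. Thus $\Gamma = \set{(h,\sigma(h))}{h \in L_0}$ is a discrete group satisfying \ref{it:II} and \ref{it:III}.

(1) The bounded set $\tau(A) \subset \ZZ^l$ is finite, so it equals $\tau(F)$ for a finite $F \subset A$. Let $\Omega$ be an open ball containing $\sigma(A-F)$, and let $M = \set{h \in L_0}{\sigma(h) \in \Omega}$. Then $A \subset M+F$. In particular, there is $R$ such that $A$ and $M$ are both $R$-relatively dense. Given $(x,u) \in \RR^d \times \RR^e$, choose $h \in L_0$ with $\norm{\sigma(h)-u} \leq 1$, and then $m \in M$ with $\norm{h+m-x} \leq R$. The point $(h+m,\sigma(h)+\sigma(m))$ of $\Gamma$ is at bounded distance from $(x,u)$, so \ref{it:I} holds.

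(2) The set $W$ is closed and bounded. For each $m \in M$ choose $a \in A$ with $\norm{m-a} \leq R$. Both $m-a$ and $(m-a)^*$ are bounded independently of $m$, so these differences form a finite set $F' \subset L$. Hence $M \subset A+F'$, and $\Omega \subset \overline{\sigma(M)} \subset W + \sigma(F')$. Therefore $\lambda(W) > 0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Properties \ref{it:A} and \ref{it:D} are unaffected by translating $A$. The following result and Lemma \ref{lem:easy} therefore prove Theorem \ref{thm:char}.

\begin{theorem}\label{thm:main}
If $A \subset \RR^d$ is relatively dense, $0 \in A$ and $D^+(A-A) < \infty$, then $A$ has a star map. In particular, $A$ lies in a cut-and-project set.
\end{theorem}
\begin{proof}
Choose the unit of length so that $A$ is $1$-relatively dense. Fix a map $p \colon \RR^d \to A$ which is the identity on $A$ and satisfies $\norm{p(x)-x} \leq 1$ for all $x$. For $h,x \in \RR^d$, put
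\[
\Delta_h(x) = p(x+h) - p(x) \in (A-A) \cap \bar B(h,2).
\]
Since $D^+(A-A) < \infty$, there is an integer $N$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{p:few} for every $h$, the function $\Delta_h$ takes at most $N$ values.
\end{enumerate}
Moreover,
\begin{enumerate}[label=(\alph*),start=2]
\item\label{p:short} if $\norm{h} \leq 1$, these values lie in the finite set $S = (A-A) \cap \bar B(0,3)$;
\item\label{p:add} $\Delta_{g+h}(x) = \Delta_g(x) + \Delta_h(x+g)$ for all $g,h,x \in \RR^d$.
\end{enumerate}
Writing $a \in A$ as a sum of vectors of norm at most $1$, we see from \ref{p:short} and \ref{p:add} that $a = \Delta_a(0)$ is a sum of elements of $S$. So the group $L$ generated by $S$ contains $A$, and with it every $\Delta_h(x)$. As $L$ is finitely generated and torsion-free, there is an isomorphism $\varphi \colon L \to \ZZ^n$. Let $C = \max_{s \in S} \norm{\varphi(s)}$. Using the mean from Section \ref{ssec:means}, define
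\begin{equation}\label{eq:star}
h^* = \varphi(h) - \EE_{x \in L}\, \varphi(\Delta_h(x)) \in \RR^n \qquad (h \in L).
\end{equation}
The function being averaged is bounded by \ref{p:few}. We check that \eqref{eq:star} is a star map.

\medskip
\noindent\textbf{Claim 1.} \textit{The map $h \mapsto h^*$ is a homomorphism.}

Apply $\varphi$ to \ref{p:add} and average over $x \in L$, using the invariance in \eqref{eq:mean}.

\medskip
\noindent\textbf{Claim 2.} \textit{Its graph is discrete.}

If $\norm{h} \leq 1$ and $\norm{h^*} \leq 1$, then $\norm{\varphi(h)} \leq C+1$ by \ref{p:short}, which leaves finitely many $h \in L$.

\medskip
\noindent\textbf{Claim 3.} \textit{For each $a \in A$ we have $\norm{a^*} \leq 2CN$.}

For $y,u \in \RR^d$ with $\norm{u} \leq 1$, properties \ref{p:add} and \ref{p:short} give
\[
\Delta_a(y+u) - \Delta_a(y) = \Delta_u(y+a) - \Delta_u(y) \in S-S.
\]
Fix $x$, and let $y$ walk in $\RR^d$ from $0$ to $x$ in steps of norm at most $1$. Then $\varphi(\Delta_a(y))$ moves from $\varphi(a)$ to $\varphi(\Delta_a(x))$ in jumps of norm at most $2C$. By \ref{p:few} it visits at most $N$ distinct points, so fewer than $N$ jumps remain once its loops are erased. Thus $\norm{\varphi(a) - \varphi(\Delta_a(x))} \leq 2CN$ for every $x$, and the claim follows from \eqref{eq:mean}.
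\end{proof}

\section{Quantitative estimates}\label{sec:quant}

The rank $n$ in Section \ref{sec:proof} may be large, and we make no attempt to control it. Instead, we show that the dimension $e$ which remains after Proposition \ref{prop:model} is automatically small. A compact set $W \subset \RR^e$ satisfies $\lambda(W-W) \geq 2^e\lambda(W)$, and we transfer this inequality to $A$. The points of $\sigma(A)$ need not be evenly distributed in their closure, so we work with the level sets of a counting function.

Passing to level sets is the usual way to derive functional forms of the Brunn--Minkowski inequality, such as the Pr\'ekopa--Leindler inequality \cite{Gardner}. For related uses of Brunn--Minkowski in the study of finite sets with small doubling, see \cite{GT,EGM}.

\begin{proposition}\label{prop:density}
Let $L$ be a subgroup of $\RR^d$, let $A \subset L$ be locally finite, and let $\sigma \colon L \to \RR^e$ be a homomorphism such that $W = \overline{\sigma(A)}$ is compact and $\lambda(W) > 0$. Then $D^+(A-A) \geq 2^e D^+(A)$.
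\end{proposition}
\begin{proof}
The case $e = 0$ holds because $A-A$ contains a translate of $A$, so let $e \geq 1$. Fix $r > 0$ and put
\[
W_r = W + \bar B(0,r), \qquad \theta_r = \bigl(\lambda(W)/\lambda(W_r)\bigr)^{1/e}.
\]
Choose a finite set $Y \subset A$ with $W \subset \sigma(Y) + \bar B(0,r^2)$. Given a finite set $X \subset A$, define functions on $\RR^e$ by
\begin{align*}
f(u) &= \abs{\set{x \in X}{\norm{\sigma(x)-u} \leq r}}, \\
g(u) &= \abs{\set{z \in X-Y}{\norm{\sigma(z)-u} \leq r+r^2}}.
\end{align*}
For integers $j \geq 1$, the sets $U_j = \{f \geq j\}$ and $V_j = \{g \geq j\}$ are compact.

For $w \in W$, pick $y \in Y$ with $\norm{\sigma(y)-w} \leq r^2$. The injection $x \mapsto x-y$ shows that $g(u-w) \geq f(u)$ for all $u$. Hence $V_j \supset U_j - W$. Also $U_j \subset W_r$, so $\lambda(W)^{1/e} \geq \theta_r \lambda(U_j)^{1/e}$. Theorem \ref{thm:BM} now gives
\[
\lambda(V_j) \geq (1+\theta_r)^e \lambda(U_j),
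\]
which is trivially true also when $U_j$ is empty. We sum this over $j$. Since
\[
\sum_{j \geq 1} \lambda(U_j) = \int f \, d\lambda = (2r)^e \abs{X}, \qquad
\sum_{j \geq 1} \lambda(V_j) = \int g \, d\lambda = (2r+2r^2)^e \abs{X-Y},
\]
we obtain
\[
\abs{X-Y} \geq c_r \abs{X}, \qquad \text{where } c_r = \Bigl(\frac{1+\theta_r}{1+r}\Bigr)^{e}.
\]
Take $X = A \cap B(t,R)$. Then $X-Y \subset (A-A) \cap B(t,R+\rho)$, where $\rho = \max_{y \in Y}\norm{y}$ does not depend on $t$ or $R$. Taking the supremum over $t \in \RR^d$, dividing by $(2R)^d$ and letting $R \to \infty$, we get $D^+(A-A) \geq c_r D^+(A)$. Finally let $r \to 0$. Since $W$ is compact, $\lambda(W_r) \to \lambda(W) > 0$, so $\theta_r \to 1$ and $c_r \to 2^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Translate $A$ so that $0 \in A$. Then $A \subset A-A$, so $A$ is locally finite and $0 < D^-(A) \leq D^+(A) < \infty$. Theorem \ref{thm:main} provides a star map. Proposition \ref{prop:model} then provides $M$, $F$, $e$ and $\sigma$, and Proposition \ref{prop:density} gives
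\[
2^e \leq \frac{D^+(A-A)}{D^+(A)} \leq \frac{D^+(A-A)}{D^-(A)}. \qedhere
\]
\end{proof}

\begin{remark}
The bound is sharp for all $d,e \geq 1$. Take a lattice $\Gamma \subset \RR^d \times \RR^e$ satisfying \ref{it:II} and \ref{it:III}, as a generic lattice does, and let $A$ be the model set with window $\Omega = (-1,1)^e$. A model set whose window has null boundary has both uniform densities equal to the measure of the window divided by the covolume of the lattice (see e.g.\ \cite[Lem.\ 9]{LO}). Thus $A$ is relatively dense. Since $A-A$ lies in the model set with window $(-2,2)^e$, we also have $D^+(A-A) \leq 2^e D^-(A)$.

Suppose that finitely many translates of a cut-and-project set $M'$ with fewer than $e$ internal dimensions covered $A$. The group $L'$ generated by $M'$ has rank less than $d+e$, and by \ref{it:II} so does $\Gamma' = \Gamma \cap \pi_1^{-1}(L')$. Hence some non-zero linear functional $\ell$ on $\RR^d \times \RR^e$ is integer-valued on $\Gamma$ and vanishes on $\Gamma'$. The set $\Gamma \cap (\RR^d \times \Omega)$ meets only finitely many cosets of $\Gamma'$, so $\ell$ is bounded on it. As $A$ is relatively dense, $\ell$ is then bounded, and therefore zero, on $\RR^d \times \{0\}$. So $\ell$ induces a non-zero functional on $\RR^e$ which is integer-valued on $\pi_2(\Gamma)$, contradicting \ref{it:III}.
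\end{remark}

\end{document}
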